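\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,cmll,stmaryrd,booktabs,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\orth}{^\perp}
\newcommand{\tens}{\otimes}
\newcommand{\iso}{\simeq}
\newcommand{\Eu}{\mathcal{L}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\eqbn}{=_{\beta\eta}}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\cut}{\mathbin{\bowtie}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\rone}{\mathsf{one}}
\newcommand{\rbot}{\mathsf{bot}}
\newcommand{\rtop}{\mathsf{top}}
\newcommand{\ev}{\mathsf{e}}
\newcommand{\od}{\mathsf{o}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tot}{\mathcal{T}}

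\begin{document}

\title[Type isomorphisms for MALL by a parity argument]
{Type Isomorphisms for Multiplicative-Additive Linear Logic by a Parity Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di~Guardia and Laurent that type isomorphisms
in multiplicative-additive linear logic (MALL), with its four units, are generated by
associativity, commutativity, distributivity, unitality and cancellation.
Proofs are interpreted as relations between finite sets, each atom and each unit carrying one bit.
This interpretation may grow during cut-elimination, so it is not a denotational model.
It is nevertheless constant on the $\beta\eta$-class of the axiom on a distributed formula, which is enough.
The argument uses no proof-nets, no confluence theorem and no analysis of rule commutations.
\end{abstract}

\maketitle

%==================================================
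\section{Introduction}

Two objects of a category are isomorphic when there are arrows between them,
one in each direction, whose two composites are identities.
A logic gives such a category: its objects are formulas, its arrows are proofs
taken up to cut-elimination and axiom-expansion, and composition is the cut rule.
The problem of type isomorphisms is to describe the resulting relation $A\iso B$ by equations.
It has a finite answer for cartesian closed categories~\cite{Sol83,DC95} and for
symmetric monoidal closed categories~\cite{DP97}, and none for the $\lambda$-calculus with sums~\cite{FDCB06}.

A set of equations is \emph{sound} if it only relates isomorphic formulas, and
\emph{complete} if it relates all of them.
Completeness is where the work lies.
It is usually obtained either semantically, from a model having few isomorphisms,
or syntactically, from a canonical representation of proofs.

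In linear logic~\cite{Gir87}, Balat and Di~Cosmo settled the multiplicative fragment with
proof-nets~\cite{BDC99}, and Laurent the polarized fragment with games~\cite{Lau05}.
Di~Guardia and Laurent then proved that the theory $\Eu$ of Table~\ref{tab:eq} is sound and
complete for MALL, units included~\cite{DGL25}.
This paper gives a new proof of their theorem.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Associativity & $A\tens(B\tens C)=(A\tens B)\tens C$ & $A\parr(B\parr C)=(A\parr B)\parr C$\\
              & $A\oplus(B\oplus C)=(A\oplus B)\oplus C$ & $A\with(B\with C)=(A\with B)\with C$\\
Commutativity & $A\tens B=B\tens A$ & $A\parr B=B\parr A$\\
              & $A\oplus B=B\oplus A$ & $A\with B=B\with A$\\
\midrule
Distributivity & $A\tens(B\oplus C)=(A\tens B)\oplus(A\tens C)$ & $A\parr(B\with C)=(A\parr B)\with(A\parr C)$\\
Unitality & $A\tens 1=A$ \qquad $A\oplus 0=A$ & $A\parr\bot=A$ \qquad $A\with\top=A$\\
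Cancellation & $A\tens 0=0$ & $A\parr\top=\top$\\
\bottomrule
\end{tabular}
\medskip
\caption{The theory $\Eu$. Its upper part is the theory $\AC$.}
\label{tab:eq}
\end{table}

The proof in~\cite{DGL25}, the only one we know of, is syntactic and has three layers.
The first is the confluence of cut-elimination up to rule commutations, a theorem of Cockett and
Pastro~\cite{CP05} whose proof is repaired in~\cite{DGL25}.
The second follows the unit rules through all commutations and through the reduction of slices,
in order to replace units by atoms.
The third treats the unit-free case in the proof-nets of Hughes and van~Glabbeek~\cite{HvG05},
using their correctness criterion and their sequentialization theorem.
As explained in~\cite{DGL25}, the usual models offer no shortcut, because they have too many
isomorphisms, such as $\top\tens A\iso\top$.

Our observation is that a model is more than one needs.
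We use an interpretation $\sem{\pi}$ of proofs by relations for which a rewriting step only gives an
\emph{inclusion}.
If the interpretation of some proof is comparable with no other interpretation of a proof,
then no step, forward or backward, can change it.
This turns out to be the case for the identity on the formulas that matter.
None of the three layers is then needed, and all we use about normalization is that cuts can be eliminated.

\subsection*{Sketch of the proof}
\begin{enumerate}[label=(\arabic*)]
\item As in~\cite{DGL25}, we orient the lower equations of Table~\ref{tab:eq} and consider only
their normal forms, the \emph{distributed} formulas.
\item We put one bit on each atom and each unit, and interpret a proof by a relation whose points
all have an even sum of bits.
The $\top$-rule receives \emph{all} even points.
Rewriting a proof can only enlarge its interpretation.
\item A totality argument shows that no proof is interpreted by a proper subset of the identity.
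\item Call a proof from $A$ to $B$ \emph{covering} if its relation involves every point of $A$ and
every point of $B$.
If there are covering proofs in both directions between distributed formulas, then these formulas
are equal in $\AC$ and the relations are bijections.
The reason is that parity dictates the last rules of a covering cut-free proof.
For instance, a cut-free proof of $\vdash 0,\top\tens\top$ has a premise $\vdash\top$, whose only bit
must be even, so no proof from $\top$ to $\top\tens\top$ is covering.
\item By~(4), no proof is interpreted by a proper superset of the identity on a distributed formula.
Together with~(2) and~(3), this shows that both composites of an isomorphism are interpreted by identities.
The two proofs of the isomorphism are thus covering, and~(4) applies to them.
\end{enumerate}

Several ingredients come from earlier work.
Away from the units, the interpretation is the ordinary relational semantics.
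Giving the $\top$-rule as many points as possible is close in spirit to Heijltjes's saturation of
additive proof-nets~\cite{Hei11}.
Step~(3) adds a parity grading to the non-uniform totality spaces of Ehrhard and
Jafarrahmani~\cite{EJ21}, themselves a variant of Loader's totality spaces~\cite{Loa94}.
Covering proofs are a relational counterpart of the full proof-nets of~\cite{DGL25}.
Finally, step~(4) follows the pattern of Whitman's proof that canonical forms in free lattices are
unique~\cite{Whi41}, and it reads proofs by blocks of positive rules, as in focusing~\cite{And92}.
No result of these papers is assumed.

\subsection*{Outline}
Section~\ref{sec:def} gives the definitions and recalls why soundness holds.
Sections~\ref{sec:dist}, \ref{sec:parity} and~\ref{sec:total} carry out steps~(1), (2) and~(3).
Section~\ref{sec:compl} contains steps~(4) and~(5), and ends with the completeness theorem
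(Theorem~\ref{th:main}).
A reader who knows~\cite{DGL25} needs only Definitions~\ref{def:pol} and~\ref{def:factor} before
Section~\ref{sec:parity}.

%==================================================
\section{Definitions}
\label{sec:def}

The formulas, proofs, rewriting steps and isomorphisms defined in this section are those of~\cite{DGL25}.

\subsection{Multiplicative-Additive Linear Logic}

Formulas are built from atoms $X$ by the grammar
\[
A,B ::= X \mid X\orth \mid A\tens B \mid A\parr B \mid 1 \mid \bot \mid A\with B \mid A\oplus B \mid \top \mid 0 .
\]
Duality is the involution which exchanges $X$ and $X\orth$ and satisfies $1\orth=\bot$, $0\orth=\top$,
$(A\tens B)\orth=B\orth\parr A\orth$ and $(A\oplus B)\orth=B\orth\with A\orth$.
The \emph{size} $s(A)$ is the number of nodes of the syntactic tree of $A$.

\begin{defi}
\label{def:pol}
The formulas $A\tens B$, $A\oplus B$, $1$ and $0$ are \emph{positive}, and their duals are \emph{negative}.
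The \emph{literals} $X$ and $X\orth$ are neither positive nor negative (here we depart from~\cite{DGL25}).
\end{defi}

The rules are as follows.
Exchange is left implicit, and occurrences of formulas are tracked through the rules.
\begin{gather*}
\frac{}{\vdash A\orth,A}\,\ax_A \qquad
\frac{\vdash A,\Gamma\quad\vdash A\orth,\Delta}{\vdash\Gamma,\Delta}\,\mathsf{cut} \qquad
\frac{\vdash A,\Gamma\quad\vdash B,\Delta}{\vdash A\tens B,\Gamma,\Delta}\,{\tens} \qquad
\frac{\vdash A,B,\Gamma}{\vdash A\parr B,\Gamma}\,{\parr}
\\[1ex]
\frac{}{\vdash 1}\,\rone \qquad
\frac{\vdash\Gamma}{\vdash\bot,\Gamma}\,\rbot \qquad
\frac{\vdash A,\Gamma\quad\vdash B,\Gamma}{\vdash A\with B,\Gamma}\,{\with} \qquad
\frac{\vdash A_i,\Gamma}{\vdash A_1\oplus A_2,\Gamma}\,{\oplus_i} \qquad
\frac{}{\vdash\top,\Gamma}\,\rtop
\end{gather*}
We write $r(\pi)$ or $r(\pi,\tau)$ for the proof ending with rule $r$ applied to the given proofs,
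and $\pi\cut\tau$ for $\mathsf{cut}(\pi,\tau)$.
For a possibly empty list $\Gamma=A_1,\dots,A_k$, the notation $\pi:\Gamma\to B$ means that $\pi$
proves $\vdash A_1\orth,\dots,A_k\orth,B$.
We call $B$ the \emph{target} of $\pi$.

\subsection{Transformations of proofs}

We write $\pi\step\pi'$ when $\pi'$ is obtained by applying a step of Table~\ref{tab:steps} to a
sub-proof of $\pi$, and $\eqbn$ for the equivalence relation generated by $\step$.
The steps apply whatever the order of the premises of a cut.
This order does not matter for $\eqbn$, since
$\pi\cut\tau\eqbn(\ax\cut\pi)\cut\tau\eqbn(\ax\cut\tau)\cut\pi\eqbn\tau\cut\pi$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lr@{\ $\step$\ }ll@{}}
\toprule
Axiom-expansion
 & $\ax_{A\tens B}$ & ${\parr}({\tens}(\ax_A,\ax_B))$\\
 & $\ax_{A\oplus B}$ & ${\with}({\oplus_2}(\ax_B),{\oplus_1}(\ax_A))$\\
 & $\ax_1$ & $\rbot(\rone)$\\
 & $\ax_0$ & $\rtop$\\
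\midrule
Key cases
 & $\ax\cut\tau$ & $\tau$\\
 & ${\tens}(\pi_1,\pi_2)\cut{\parr}(\tau)$ & $\pi_1\cut(\pi_2\cut\tau)$\\
 & ${\with}(\pi_1,\pi_2)\cut{\oplus_i}(\tau)$ & $\pi_{3-i}\cut\tau$\\
 & $\rone\cut\rbot(\tau)$ & $\tau$\\
\midrule
Commutative cases
 & $r(\pi)\cut\tau$ & $r(\pi\cut\tau)$ & $r\in\{{\parr},{\oplus_1},{\oplus_2},\rbot\}$\\
 & $r(\pi_1,\pi_2)\cut\tau$ & $r(\pi_1\cut\tau,\pi_2)$ or $r(\pi_1,\pi_2\cut\tau)$ & $r\in\{{\tens},\mathsf{cut}\}$\\
 & ${\with}(\pi_1,\pi_2)\cut\tau$ & ${\with}(\pi_1\cut\tau,\pi_2\cut\tau)$\\
 & $\rtop\cut\tau$ & $\rtop$\\
\bottomrule
\end{tabular}
\medskip
\caption{Rewriting steps. In a key case the displayed rules introduce the cut formulas.
In a commutative case the cut formula belongs to the context of the displayed rule, and the cut
moves to the premises containing it.}
\label{tab:steps}
\end{table}

\begin{fact}[Cut-elimination~\cite{Gir87}]
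\label{fact:cut}
Every proof rewrites in finitely many steps to a cut-free proof.
\end{fact}
\begin{proof}
It suffices to treat one cut between cut-free proofs.
Use induction on the size of the cut formula, then on the number of rules above the cut.
Some key or commutative case applies, as there is no rule for $0$.
A key case leaves only cuts on smaller formulas, which we eliminate from the top down.
A commutative case leaves only cuts on the same formula with fewer rules above them.
\end{proof}

\subsection{Linear isomorphisms}

\begin{defi}[Isomorphism]
We write $A\iso B$ if there are proofs $\pi:A\to B$ and $\pi':B\to A$ such that
$\pi\cut\pi'\eqbn\ax_A$ (cutting on $B$) and $\pi'\cut\pi\eqbn\ax_B$ (cutting on $A$).
\end{defi}

Equality in the theories of Table~\ref{tab:eq} is written $=_\Eu$ and $=_\AC$.
For $S\subseteq\{{\tens},{\parr},1,\bot,{\with},{\oplus},\top,0\}$, an \emph{$S$-formula} is one whose
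connectives and units are in $S$, and $\Eu_S$ consists of the equations of $\Eu$ which mention only members of $S$.

Soundness is standard. We recall an argument so as to be self-contained.

\begin{thm}[Soundness]
\label{th:sound}
The relation $\iso$ is a congruence, and $A=_\Eu B$ implies $A\iso B$.
\end{thm}
\begin{proof}
Let $P(\Gamma)$ be the set of proofs of $\vdash\Gamma$ modulo $\eqbn$.
With cut as composition, the sets $P(A\orth,B)$ are the hom-sets of a category, in which $\iso$ is
isomorphism of objects.
The four negative rules give maps
\begin{align*}
P(A,B,\Gamma)&\longrightarrow P(A\parr B,\Gamma), & P(\Gamma)&\longrightarrow P(\bot,\Gamma),\\
P(A,\Gamma)\times P(B,\Gamma)&\longrightarrow P(A\with B,\Gamma), & \{\ast\}&\longrightarrow P(\top,\Gamma).
\end{align*}
These maps are surjective: write $\pi\eqbn\ax\cut\pi$, expand the axiom, and commute its last rule with the cut.
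They are injective: the premises are recovered by a cut against ${\tens}(\ax,\ax)$, $\rone$ or ${\oplus_i}(\ax)$.
They commute with cuts on $\Gamma$, by the commutative cases.

If $E=E'$ is an equation in the right column of Table~\ref{tab:eq}, these bijections identify
$P(D\orth,E)$ with $P(D\orth,E')$, naturally in $D$.
Hence $E\iso E'$ by the Yoneda lemma.
In the same way, $A\iso A'$ implies $A\parr B\iso A'\parr B$ and $A\with B\iso A'\with B$.
The left column and the positive connectives follow, because $A\iso B$ is equivalent to $A\orth\iso B\orth$.
\end{proof}

%==================================================
\section{Reduction to distributed formulas}
\label{sec:dist}

This first reduction is taken from~\cite{DGL25}.

\begin{defi}[Distributed formula]
A formula is \emph{distributed} if none of its sub-formulas has, up to duality and to the order of
arguments, one of the forms $A\tens(B\oplus C)$, $A\tens 1$, $A\tens 0$ and $A\oplus 0$.
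\end{defi}

Sub-formulas and duals of distributed formulas are distributed.

\begin{lem}
\label{lem:dist}
Every $S$-formula is equal in $\Eu_S$ to a distributed $S$-formula.
\end{lem}
\begin{proof}
Apply the lower equations of Table~\ref{tab:eq} from left to right, up to commutativity, as long as possible.
No new connective or unit appears.
The process stops because each step decreases the weight $w$ which is $2$ on literals and units,
is $w(A)w(B)$ on $A\tens B$ and $A\parr B$, and is $w(A)+w(B)+1$ on $A\oplus B$ and $A\with B$.
\end{proof}

\begin{defi}[Summands and factors]
\label{def:factor}
A distributed formula $A\neq 0$ is, in a unique way, built by $\oplus$ from one or more \emph{summands},
each of which is either $1$ or built by $\tens$ from one or more non-positive formulas, its \emph{factors}.
The summand $1$ has no factor.
The factors of $A$ are those of all its summands.
Summands and factors are always counted as occurrences.
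\end{defi}

If $A$ is not positive, it is its own unique summand and factor.
If $A$ is positive, its factors are proper sub-formulas.

%==================================================
\section{The parity interpretation}
\label{sec:parity}

We now associate a relation with each proof, and show that it grows along rewriting steps.
A \emph{bit} is an element of the two-element group $\{\ev,\od\}$ (even and odd), with neutral element $\ev$.

\begin{defi}[Points]
The finite set $|A|$ of \emph{points} of $A$ is $\{\ev,\od\}$ if $A$ is a literal or one of the four units, and
\[
|A\tens B|=|A\parr B|=|A|\times|B|,\qquad |A\oplus B|=|A\with B|=|A|\sqcup|B| .
\]
For a list, $|A_1,\dots,A_n|=|A_1|\times\dots\times|A_n|$.
The \emph{parity} of a point is the sum of its bits, and $|A|_p$ is the set of points of $A$ of parity $p$.
The point $a^\circ$ is obtained from $a$ by setting all its bits to $\ev$.
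\end{defi}

Every formula has points of both parities, while the empty list has a single point, which is even.
We leave implicit the reordering and rebracketing of tuples, and view $|A|$ and $|B|$ as disjoint
subsets of $|A|\sqcup|B|$.
In particular we identify $|A\orth|$ with $|A|$.

\begin{defi}[Interpretation]
For a proof $\pi$ of $\vdash\Gamma$, the set $\sem{\pi}\subseteq|\Gamma|$ is defined by induction:
\begin{align*}
\sem{\ax_A}&=\Id_A=\{(a,a)\mid a\in|A|\},\\
\sem{\pi\cut\tau}&=\{(\gamma,\delta)\mid (a,\gamma)\in\sem{\pi}\text{ and }(a,\delta)\in\sem{\tau}\text{ for some }a\},\\
\sem{{\tens}(\pi,\tau)}&=\sem{\pi}\times\sem{\tau},\qquad
\sem{{\with}(\pi,\tau)}=\sem{\pi}\sqcup\sem{\tau},\qquad
\sem{{\parr}(\pi)}=\sem{\pi},\qquad \sem{{\oplus_i}(\pi)}=\sem{\pi},\\
\sem{\rone}&=\{\ev\},\\
\sem{\rbot(\pi)}&=\{(\ev,\gamma)\mid\gamma\in\sem{\pi}\}\cup\{(\od,\gamma)\mid\gamma\text{ is odd and }\gamma^\circ\in\sem{\pi}\},\\
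\sem{\rtop}&=\text{the set of all even points of the conclusion}.
\end{align*}
\end{defi}

Thus an odd bit on $\bot$ keeps the additive choices made by the premise and forgets its bits.

\begin{lem}
\label{lem:even}
If $\gamma\in\sem{\pi}$, then $\gamma$ is even and $\gamma^\circ\in\sem{\pi}$.
\end{lem}
\begin{proof}
By induction on $\pi$.
For a cut with witness $a$, both $\gamma$ and $\delta$ have the parity of $a$, and $a^\circ$ is a
witness for $(\gamma^\circ,\delta^\circ)$.
For $\rbot(\pi)$, both kinds of points $(p,\gamma)$ satisfy $\gamma^\circ\in\sem{\pi}$, so
$(\ev,\gamma^\circ)\in\sem{\rbot(\pi)}$.
The other cases are immediate.
\end{proof}

\begin{prop}[Growth]
\label{prop:grow}
If $\pi\step\pi'$, then $\sem{\pi}\subseteq\sem{\pi'}$.
\end{prop}
\begin{proof}
Each clause of the interpretation is monotone in the interpretations of the premises, so we may
assume that the step takes place at the root.

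Steps with no unit rule are equalities, as in the relational semantics.
For the expansions, the identity on a product or a disjoint union is the product or the union of the identities.
For the key cases, $\Id$ is neutral, a witness in $|A|\times|B|$ is a pair of witnesses, and a witness
lying in one part of $|A|\sqcup|B|$ does not lie in the other.
For the commutative cases, composition commutes with products, with unions and with composition on another coordinate.

Five steps remain.
The expansions of $\ax_1$ and $\ax_0$ are both interpreted by $\{(\ev,\ev),(\od,\od)\}$, which is the identity.
We have $\sem{\rone\cut\rbot(\tau)}=\sem{\tau}$, since the witness must be $\ev$.
We have $\sem{\rtop\cut\tau}\subseteq\sem{\rtop}$ by Lemma~\ref{lem:even}.

Finally, let $(p,\gamma,\delta)\in\sem{\rbot(\pi)\cut\tau}$, where $(p,a,\gamma)\in\sem{\rbot(\pi)}$
and $(a,\delta)\in\sem{\tau}$.
If $p=\ev$, then $(a,\gamma)\in\sem{\pi}$, so $(\gamma,\delta)\in\sem{\pi\cut\tau}$.
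If $p=\od$, then $(a^\circ,\gamma^\circ)\in\sem{\pi}$.
By Lemma~\ref{lem:even}, $(\gamma,\delta)$ is then odd and $(a^\circ,\delta^\circ)\in\sem{\tau}$, so
$(\gamma,\delta)^\circ\in\sem{\pi\cut\tau}$.
In both cases $(p,\gamma,\delta)\in\sem{\rbot(\pi\cut\tau)}$.
\end{proof}

\begin{rem}
The inclusion can be strict.
Cut the $\top$-rule on $\vdash\top,X$ against ${\oplus_1}(\ax_X)$, a proof of $\vdash X\orth,X\oplus Y$.
The result involves no point of $Y$, yet it rewrites to a $\top$-rule, which involves them all.
\end{rem}

%==================================================
\section{Totality}
\label{sec:total}

The purpose of this section is to show that a backward step cannot shrink the identity
(Proposition~\ref{prop:min}).
Formulas are arbitrary here, and proofs may contain cuts.
Two sets \emph{meet} if their intersection is not empty.

\begin{defi}[Total sets]
For a formula $A$ and a bit $p$, we define the family $\Tot_p(A)$ of \emph{total} sets of $A$ of parity $p$.
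A subset $u$ of $|A|_p$ belongs to it when:
\begin{itemize}
\item $u=\{p\}$, if $A$ is a literal or a unit;
\item $u$ contains a member of $\Tot_p(B)$ or of $\Tot_p(C)$, if $A=B\oplus C$;
\item $u$ contains some $u'\times u''$ with $u'\in\Tot_q(B)$, $u''\in\Tot_r(C)$ and $q+r=p$, if $A=B\tens C$;
\item $u$ meets every member of $\Tot_p(A\orth)$, if $A=B\parr C$ or $A=B\with C$.
\end{itemize}
\end{defi}

\begin{lem}
\label{lem:tot}
For every formula $A$ and bit $p$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a subset of $|A|_p$ is in $\Tot_p(A)$ if and only if it meets every member of $\Tot_p(A\orth)$;
\item $|A|_p\in\Tot_p(A)$ and $\emptyset\notin\Tot_p(A)$;
\item there is an involution $a\mapsto a^*$ of $|A|$ which changes parities, satisfies
$(a^*)^\circ=a^\circ$, and maps total sets of $A$ to total sets of $A$;
\item for each $a\in|A|_p$, there are $u\in\Tot_p(A)$ and $v\in\Tot_p(A\orth)$ with $u\cap v=\{a\}$.
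\end{enumerate}
\end{lem}
\begin{proof}
Item~(a) is read off the definition, except for the ``if'' direction when $A$ is a $\tens$ or a $\oplus$.
In that case let $u\notin\Tot_p(A)$.
As $\Tot_p(A)$ is upward closed, none of its members is contained in $u$.
So $|A|_p\setminus u$ meets all of them.
It is therefore a member of $\Tot_p(A\orth)$, and $u$ does not meet it.

By~(a), each of (b), (c) and~(d) passes from $A$ to $A\orth$, with the same involution in~(c).
We prove them by induction on $s(A)$.
They are clear for literals and units, so we may assume that $A$ is $B\oplus C$ or $B\tens C$.
Then (b) is immediate.
For~(c), take the union of the two involutions on $B\oplus C$, and $(b,c)^*=(b^*,c)$ on $B\tens C$.

For~(d) with $A=B\oplus C$, say $a\in|B|$, and let $u,v$ be given for $a$ in $B$.
Then $u$ and $v\cup|C|_p$ are suitable, since total sets of $C$ are not empty.

For~(d) with $A=B\tens C$ and $a=(b,c)$, let $u_b,v_b$ and $u_c,v_c$ be given for $b$ and $c$.
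Put $u=u_b\times u_c$ and $v=(|A|_p\setminus u)\cup\{a\}$.
We check that $v$ meets each product $u'\times u''\subseteq|A|_p$ of total sets.
This is clear unless the product is contained in $u$.
In that case $u'\subseteq u_b$ and $u''\subseteq u_c$, as neither set is empty.
Since $u'$ meets $v_b$, it contains $b$.
Likewise $c\in u''$, so the product contains $a$.
\end{proof}

A \emph{test} for $\Gamma=A_1,\dots,A_n$ is a product $v_1\times\dots\times v_n$ with
$v_i\in\Tot_{p_i}(A_i\orth)$.
It is not empty, and all its points have the parity $p_1+\dots+p_n$, which we call the parity of the test.

\begin{lem}
\label{lem:test}
If $\pi$ proves $\vdash\Gamma$, then $\sem{\pi}$ meets every even test for $\Gamma$.
\end{lem}
\begin{proof}
We begin with an observation.
Suppose that a proof $\tau$ of $\vdash A,\Delta$ has the stated property, and let $V$ be a test for
$\Delta$ of parity $p$.
Then
\[
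\tau\cdot V:=\{a\mid(a,\delta)\in\sem{\tau}\text{ for some }\delta\in V\}\quad\text{belongs to }\Tot_p(A).
\]
Indeed this set lies in $|A|_p$ by Lemma~\ref{lem:even}, and it meets each $v\in\Tot_p(A\orth)$ because
$v\times V$ is an even test.

We now use induction on $\pi$, applying Lemma~\ref{lem:tot}(a) freely.
Fix an even test.
Write $v$ for its component on the principal formula, and $V$, or $V_1$ and $V_2$, for its parts on the
contexts of the premises.
\begin{itemize}
\item $\ax_A$. The two components are total sets of $A$ and of $A\orth$ of the same parity, so they meet.
\item $\tau_1\cut\tau_2$. The sets $\tau_1\cdot V_1$ and $\tau_2\cdot V_2$ are total sets of the two cut
formulas, of the same parity. A common point is the required witness.
\item ${\tens}(\tau_1,\tau_2)$ and ${\oplus_i}(\tau)$. The set $(\tau_1\cdot V_1)\times(\tau_2\cdot V_2)$,
respectively $\tau\cdot V$, is total for the principal formula and has the parity of $v$. So it meets $v$.
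\item ${\parr}(\tau)$ and ${\with}(\tau_1,\tau_2)$. Here $v$ is total for a $\tens$, respectively a $\oplus$.
So $v\times V$ contains an even test for a premise, and the induction hypothesis applies.
\item $\rone$ and $\rtop$. The interpretation contains all even points.
\item $\rbot(\tau)$. If $v=\{\ev\}$, apply the induction hypothesis to $V$.
If $v=\{\od\}$, then $V=v_1\times\dots\times v_n$ is odd, so $n\geq1$.
By Lemma~\ref{lem:tot}(c), $v_1^*\times v_2\times\dots\times v_n$ is an even test.
Hence $(a_1^*,a_2,\dots,a_n)\in\sem{\tau}$ for some $\gamma=(a_1,\dots,a_n)\in V$.
Lemma~\ref{lem:even} gives $\gamma^\circ\in\sem{\tau}$, so $(\od,\gamma)\in\sem{\rbot(\tau)}$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}[The identity is minimal]
\label{prop:min}
If $\pi:A\to A$ satisfies $\sem{\pi}\subseteq\Id_A$, then $\sem{\pi}=\Id_A$.
\end{prop}
\begin{proof}
Given $a\in|A|$, take $u$ and $v$ from Lemma~\ref{lem:tot}(d).
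Then $u\times v$ is an even test for $A\orth,A$, and its only point in $\Id_A$ is $(a,a)$.
So $(a,a)\in\sem{\pi}$ by Lemma~\ref{lem:test}.
\end{proof}

%==================================================
\section{Completeness}
\label{sec:compl}

We first find the last rules of proofs whose relation is defined everywhere (Section~\ref{sec:cover}).
We then compare distributed formulas linked by such proofs (Section~\ref{sec:compare}), and apply the
result to isomorphisms (Section~\ref{sec:final}).

\subsection{Covering proofs}
\label{sec:cover}

\begin{defi}[Covering proof]
For $\pi:\Gamma\to B$, view $\sem{\pi}$ as a relation from $|\Gamma|$ to $|B|$.
The proof $\pi$ is \emph{left-covering} if the domain of this relation is $|\Gamma|$.
It is \emph{covering} if in addition its image is $|B|$.
\end{defi}

Cutting covering proofs $A\to B$ and $B\to C$ gives a covering proof $A\to C$.
A covering proof $A\to B$ is also a covering proof $B\orth\to A\orth$, with the converse relation.

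\begin{lem}[Last rule]
\label{lem:last}
Let $\Gamma$ be a possibly empty list of non-positive formulas, $B$ a positive formula, and
$\rho:\Gamma\to B$ a cut-free left-covering proof.
Then $\rho$ ends with a $\tens$-, $\oplus_i$- or $1$-rule whose principal formula is the target $B$.
\end{lem}
\begin{proof}
The conclusion of $\rho$ contains no negative formula.
This excludes the four negative rules, and also the axiom since $B\orth$ is negative.
Suppose that the principal formula is $N\orth$, for some $N$ in $\Gamma$.
The rule is not the $1$-rule, which has no context.
If it is a $\oplus_i$-rule, then $\sem{\rho}$ involves no point of the other argument of $N\orth$,
so $\rho$ is not left-covering.

If it is a $\tens$-rule, one of its premises does not receive $B$.
This premise is $\vdash E,\Delta$, where $E$ is an argument of $N\orth$ and $\Delta$ consists of duals
of other members of $\Gamma$.
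By Lemma~\ref{lem:even}, every point of $\sem{\rho}$ is even on $E,\Delta$.
But $E$ has points of both parities, so some point of $|\Gamma|$ is odd on $E,\Delta$.
Again $\rho$ is not left-covering.
\end{proof}

\begin{lem}[Image of a summand]
\label{lem:summand}
Let $C$ be a summand of a distributed formula, $B$ a distributed formula, and $\pi:C\to B$ a
left-covering proof.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $B\neq0$, and $\sem{\pi}\subseteq|C|\times|D|$ for some summand $D$ of $B$.
\item If $C\neq1$, then $D\neq1$.
Moreover the factors of $C$ can be split into possibly empty lists $\Gamma_G$, indexed by the factors
$G$ of $D$, so that $\sem{\pi}\subseteq\prod_G\sem{\rho_G}$ for some proofs $\rho_G:\Gamma_G\to G$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $C=1$.
By Fact~\ref{fact:cut} and Proposition~\ref{prop:grow}, we may take $\pi$ cut-free.
We show, by induction on a cut-free proof of $\vdash\bot,B$ or of $\vdash B$ with $B$ distributed, that
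$B\neq0$ and that the points of $B$ it involves lie in a single summand.
There is nothing to prove unless $B$ is $0$ or a $\oplus$.
The last rule is then a $\oplus_i$-rule on $B$ or the $\bot$-rule, and we apply the induction hypothesis
to its premise.
For the $\bot$-rule, note that $b$ and $b^\circ$ always lie in the same summand.

Suppose now that $C\neq1$, and let $\Gamma$ be the non-empty list of its factors.
Axioms and $\tens$-rules give a proof $\Gamma\to C$ interpreted by the identity of $|\Gamma|=|C|$.
Cut it against $\pi$ and eliminate all cuts.
By Proposition~\ref{prop:grow}, we get a cut-free $\rho:\Gamma\to B$ with $\sem{\pi}\subseteq\sem{\rho}$.
In particular $\rho$ is left-covering.

When a left-covering proof ends with a $\oplus_i$- or $\tens$-rule on its target, its premises are
left-covering too, since sets of points are never empty.
Reading $\rho$ upwards, we can therefore apply Lemma~\ref{lem:last} as long as the target is positive.
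This shows that $B\neq0$, and that we first meet zero or more $\oplus_i$-rules selecting a summand $D$ of $B$.
We have $D\neq1$, because $\Gamma$ is not empty and the $1$-rule has no context.
We then meet the $\tens$-rules splitting $D$ into its factors $G$, which share out $\Gamma$ among
sub-proofs $\rho_G:\Gamma_G\to G$.
Thus $\sem{\rho}=\prod_G\sem{\rho_G}\subseteq|C|\times|D|$.
\end{proof}

\subsection{Covering proofs between distributed formulas}
\label{sec:compare}

In the next statement the two proofs are not assumed to be inverse to each other, which is what makes
the induction simple.

\begin{thm}
\label{th:cover}
Let $A$ and $B$ be distributed formulas, and let $\pi:A\to B$ and $\pi':B\to A$ be covering proofs.
Then $A=_\AC B$, and $\sem{\pi}$ is a bijection from $|A|$ to $|B|$.
\end{thm}
\begin{proof}
We use induction on $s(A)+s(B)$.
If $A$ and $B$ are literals, a cut-free proof $A\to B$ is an axiom, so $A=B$.
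Moreover $\sem{\pi}$ is the identity, since $\pi$ is covering and an even pair of bits is a pair of equal bits.
Otherwise, passing to $B\orth$ and $A\orth$ if necessary, we may assume that at least one of $A$ and $B$
is positive.
Below, ``by symmetry'' means by the same argument applied to $\pi'$.

For a summand $C$ of $A$, an axiom followed by $\oplus_i$-rules gives a proof $C\to A$.
Cutting it against $\pi$ yields a left-covering proof $\pi_C:C\to B$, whose interpretation is the
restriction of $\sem{\pi}$ to $|C|$.
So Lemma~\ref{lem:summand}(a) shows that $A\neq0$ implies $B\neq0$, and the converse holds by symmetry.
If $A=B=0$, then $\sem{\pi}$ is the identity, as for literals.
From now on $A$ and $B$ differ from $0$.

\emph{Matching the summands.}
Let $\sigma(C)$ be the summand of $B$ given by Lemma~\ref{lem:summand} for $\pi_C$.
As $\sem{\pi}$ has image $|B|$, the map $\sigma$ is surjective.
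So $A$ has at least as many summands as $B$.
By symmetry the numbers are equal, and $\sigma$ is a bijection.
It follows that $\sem{\pi_C}$ has image $|\sigma(C)|$.

By Lemma~\ref{lem:summand}(b), $\sigma(C)=1$ implies $C=1$.
So $A$ has at least as many summands $1$ as $B$.
By symmetry the numbers are equal, and $C=1$ if and only if $\sigma(C)=1$.
For these summands $\sem{\pi_C}$ is the identity, as for literals.

\emph{Matching the factors.}
For each summand $C\neq1$, take $\rho_G:\Gamma_G\to G$ as in Lemma~\ref{lem:summand}(b), so that
\begin{equation}
\label{eq:prod}
\sem{\pi_C}\subseteq\prod_{G\text{ factor of }\sigma(C)}\sem{\rho_G}.
\end{equation}
The left-hand side has domain $|C|$ and image $|\sigma(C)|$, so every $\rho_G$ is covering.
No $\Gamma_G$ is empty, for otherwise $\sem{\rho_G}$ would contain only even points of $G$.
So $A$ has at least as many factors as $B$.
By symmetry the numbers are equal, and each $\Gamma_G$ is a single factor.
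We obtain a bijection $\alpha$ from the factors of $A$ to those of $B$, which maps the factors of each $C$
onto those of $\sigma(C)$, with covering proofs $\rho_{\alpha(F)}:F\to\alpha(F)$.

\emph{Applying the induction hypothesis.}
By symmetry, there is a bijection $\alpha'$ from the factors of $B$ to those of $A$, with covering proofs
$G\to\alpha'(G)$.
The permutation $\alpha'\alpha$ has some finite order $n\geq1$.
For a factor $F$ of $A$, composing covering proofs along
\[
\alpha(F)\to\alpha'\alpha(F)\to\alpha\alpha'\alpha(F)\to\dots\to(\alpha'\alpha)^n(F)=F
\]
gives a covering proof $\alpha(F)\to F$.
Since $A$ or $B$ is positive, $s(F)+s(\alpha(F))<s(A)+s(B)$.
By the induction hypothesis, $F=_\AC\alpha(F)$ and $\sem{\rho_{\alpha(F)}}$ is a bijection.

Hence $C=_\AC\sigma(C)$ for every summand $C$, and $A=_\AC B$.
The right-hand side of~\eqref{eq:prod} is a bijection from $|C|$ to $|\sigma(C)|$, and the inclusion is an
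equality because $\pi_C$ is left-covering.
So $\sem{\pi}$, the union of the $\sem{\pi_C}$, is a bijection.
\end{proof}

\subsection{Completeness for MALL}
\label{sec:final}

\begin{prop}[The class of the identity]
\label{prop:id}
If $A$ is distributed and $\pi\eqbn\ax_A$, then $\sem{\pi}=\Id_A$.
\end{prop}
\begin{proof}
Let $\tau\step\tau'$ be a step between proofs $A\to A$.
It suffices to show that $\sem{\tau}=\Id_A$ if and only if $\sem{\tau'}=\Id_A$.
By Proposition~\ref{prop:grow}, $\sem{\tau}\subseteq\sem{\tau'}$.
If $\sem{\tau'}=\Id_A$, then $\sem{\tau}=\Id_A$ by Proposition~\ref{prop:min}.
If $\sem{\tau}=\Id_A$, then $\tau'$ is covering.
Theorem~\ref{th:cover}, with $\tau'$ in both directions, shows that $\sem{\tau'}$ is a bijection.
As it contains $\Id_A$, it equals $\Id_A$.
\end{proof}

\begin{rem}
The hypothesis on $A$ is needed.
The axiom on $X\tens 0$ is $\beta\eta$-equal to ${\parr}(\rtop)$, which relates any two points of the same parity.
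\end{rem}

\begin{thm}[Completeness, Di~Guardia and Laurent~\cite{DGL25}]
\label{th:main}
Let $A$ and $B$ be formulas of MALL with $A\iso B$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $A$ and $B$ are distributed, then $A=_\AC B$.
\item In all cases, $A=_\Eu B$.
\item If $A$ and $B$ are $S$-formulas, then $A=_{\Eu_S}B$.
\end{enumerate}
\end{thm}
\begin{proof}
For~(1), let $\pi:A\to B$ and $\pi':B\to A$ witness the isomorphism.
By Proposition~\ref{prop:id}, the two composites of the relations $\sem{\pi}$ and $\sem{\pi'}$ are
$\Id_A$ and $\Id_B$.
So $\pi$ and $\pi'$ are covering, and Theorem~\ref{th:cover} gives $A=_\AC B$.

For~(3), Lemma~\ref{lem:dist} provides distributed $S$-formulas $A'=_{\Eu_S}A$ and $B'=_{\Eu_S}B$.
They are isomorphic by Theorem~\ref{th:sound}, so $A'=_\AC B'$ by~(1).
The equations of $\AC$ preserve the set of connectives of a formula, so this last derivation takes place
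in $\Eu_S$.
Item~(2) is the case of~(3) where $S$ contains all connectives and units.
\end{proof}

%==================================================
\section{Conclusion}

Theorems~\ref{th:sound} and~\ref{th:main} show that two formulas of MALL are isomorphic exactly when they
are equal in $\Eu$, and give the corresponding result for every fragment.
Di~Guardia and Laurent deduce from this the isomorphisms of $\star$-autonomous categories with finite
products, and of symmetric monoidal closed categories with finite products~\cite{DGL25}.
Those deductions are translations of formulas which use only the statement of Theorem~\ref{th:main},
so they apply unchanged and we do not repeat them.

The proof never determines when two arbitrary proofs are $\beta\eta$-equal.
It only shows that one class, that of the axiom on a distributed formula, has a constant interpretation.
We do not know whether a similar interpretation exists in the presence of the exponentials,
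for which sets of points would no longer be finite.

%==================================================
\end{document}
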